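\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\xx}{\boldsymbol{x}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{A Short Proof of the Entropy Formula for Perfect Matchings in Dirac Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuckler and Kahn showed that the number of perfect matchings in a Dirac graph is determined, up to a subexponential factor, by the largest entropy of a fractional perfect matching. Kwan, Safavi and Wang proved the same for $k$-uniform hypergraphs whose minimum $d$-degree is asymptotically above the threshold for a perfect matching.

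We give a short proof of their theorem. We show that the fractional perfect matching of maximum entropy gives all edges the same weight up to a constant factor. The lower bound then follows by induction on the number of vertices, and the upper bound by one application of Jensen's inequality. The only non-elementary tool is the bounded differences inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect matchings in Dirac graphs}
Let $n$ be even. By Dirac's theorem, minimum degree $n/2$ forces a perfect matching in an $n$-vertex graph. S\'ark\"ozy, Selkow and Szemer\'edi~\cite{SSS} found that it forces $n^{n/2}\exp(-O(n))$ of them. Cuckler and Kahn~\cite{CK-entropy,CK-counting} then identified the exponential term, using the following parameter. We define it directly for $k$-uniform hypergraphs, or \emph{$k$-graphs}.

\begin{definition}[Entropy]
Nonnegative weights $\xx=(\xx[e])_{e\in E(G)}$ form a \emph{fractional perfect matching} of a $k$-graph $G$ if the weights at each vertex add up to $1$. With $0\ln 0=0$, put
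\[
h(\xx)=-\sum_{e\in E(G)}\xx[e]\ln\xx[e],
\]
and let $h(G)$ be the maximum of $h(\xx)$ over all fractional perfect matchings of $G$.
\end{definition}

Write $\Phi(G)$ for the number of perfect matchings in $G$. The Cuckler--Kahn theorem says that $\ln\Phi(G)=h(G)-n/2+o(n)$ for graphs of minimum degree at least $n/2$.

\subsection{The hypergraph theorem}
For $1\le d<k$, let $\delta_d(G)$ be the least number of edges containing a set of $d$ vertices of $G$.

\begin{definition}[Dirac hypergraphs]\label{def:dirac}
For $k\mid n$, let $m_d(k,n)$ be the least $m$ such that all $n$-vertex $k$-graphs with $\delta_d\ge m$ have a perfect matching, and let $\alpha_d(k)=\lim_{n\to\infty}m_d(k,n)/\binom{n-d}{k-d}$. (The limit exists, by a theorem of Ferber and Kwan~\cite{FK}.) An $n$-vertex $k$-graph $G$ is \emph{$(d,\gamma)$-Dirac} if $k\mid n$ and
\[
\delta_d(G)\ge(\alpha_d(k)+\gamma)\binom{n-d}{k-d}.
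\]
\end{definition}

We will not need to know anything about the value of $\alpha_d(k)$; see \cite{MS} for recent developments on that problem. Kang, Kelly, K\"uhn, Osthus and Pfenninger~\cite{KKKOP} and Pham, Sah, Sawhney and Simkin~\cite{PSSS} used spread measures to estimate $\Phi(G)$ for Dirac hypergraphs within a factor of $\exp(O(n))$. The sharp exponential term is due to Kwan, Safavi and Wang.

\begin{theorem}[\cite{KSW}]\label{thm:KSW}
Fix $1\le d<k$ and $\gamma>0$. As $n\to\infty$, every $n$-vertex $(d,\gamma)$-Dirac $k$-graph $G$ satisfies
\[
\Phi(G)=\mathrm e^{h(G)}\,(1/\mathrm e+o(1))^{(1-1/k)n}.
\]
\end{theorem}

This reduces counting problems to estimates on $h(G)$. Such estimates are given in \cite[Section~6]{KSW} and by Gvozdi\'c~\cite{Gvozdic}, and we do not revisit them. Joos and Xie~\cite{JX} have used the same parameter to count tight Hamilton cycles.

The proof of Theorem~\ref{thm:KSW} in \cite{KSW} has three parts. First, a spread measure and an iterated weight-shifting algorithm produce an evenly distributed fractional perfect matching of nearly maximum entropy. Second, a random greedy process guided by these weights is tracked with a family of supermartingales. Third, the upper bound is derived from an entropy theorem of Kahn~\cite{Kahn}.

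\subsection{Main result}
We give a self-contained proof that needs none of this machinery. It yields Theorem~\ref{thm:KSW} in the following quantitative form.

\begin{theorem}\label{thm:main}
Fix $1\le d<k$ and $\gamma>0$. If $n$ is sufficiently large, then every $n$-vertex $(d,\gamma)$-Dirac $k$-graph $G$ satisfies
\[
-O(n^{0.9})\le\ln\Phi(G)-h(G)+(1-1/k)n\le O(\ln n).
\]
\end{theorem}

We work with the exact entropy maximiser $\xx$. By Lagrange multipliers, $\xx[e]$ is a product of factors attached to the vertices of $e$. Our main observation (Lemma~\ref{lem:bounded}) is that these factors are all comparable, so that $\xx[e]=\Theta(n^{1-k})$ for every edge. This was known for graphs~\cite{CK-counting}. For $k\ge3$, the possibility of a few very heavy edges was left open in \cite{KSW}, and it is the reason for the first part of the proof there.

For the lower bound we sample a small batch of edges \emph{independently} according to $\xx$, delete their vertices, and apply induction. The smaller hypergraph comes with its own maximiser, so there is no process to track. For the upper bound we use the product form again: it implies that the product of the weights along any perfect matching is exactly $\exp(-h(G))$.

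The closest earlier argument is that of Barvinok and Samorodnitsky~\cite{BS}. They combine the product form with induction, rescaling the weights after each deletion, an approach they trace to Br\`egman~\cite{Bregman}. In this way they estimate the weighted number of perfect matchings in a \emph{complete} (or complete $k$-partite) hypergraph whose edge weights are positive and comparable. Our lower bound follows this scheme, and Lemma~\ref{lem:batch}(c) plays the role of their Lemma~4.2. Their comparison of vertex factors relies on completeness, and their hypothesis passes to induced subgraphs automatically. Neither is available for Dirac hypergraphs, and these are the two points we have to supply.

Sampling in small batches goes back to R\"odl~\cite{Rodl}, and Lee~\cite{Lee} recently counted matchings in regular hypergraphs by restoring exact regularity between greedy stages. Our upper bound is a version of the random-order argument of Radhakrishnan~\cite{Rad} (see also \cite{CK-entropy,Luria}), phrased in terms of sequential sampling as in the work of Anari and Rezaei~\cite{AR} on permanents.

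\subsection{Further directions}
We have not optimised the exponent $0.9$. In the setting of \cite{BS} the error in the logarithm is $O(\ln n)$ on both sides. It is natural to expect the same in Theorem~\ref{thm:main}, but we do not prove this.

\subsection{Notation}
Implicit constants, and the meaning of ``large'', depend only on $d,k,\gamma$. For an $n$-vertex $k$-graph $G$ we write $V=V(G)$ and $N=n/k$, so each fractional perfect matching has total weight $N$. The number of edges containing a set $S$ is $\deg_G(S)$. For $y\colon V\to\R$ and $S\subseteq V$, we put $y(S)=\sum_{v\in S}y(v)$.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} lists a few standard facts, and Section~\ref{sec:max} describes the entropy maximiser. The lower and upper bounds in Theorem~\ref{thm:main} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, which are independent of each other.

\section{Preliminaries}\label{sec:prelim}

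\begin{fact}\label{fact:basic}
Let $G$ be a $(d,\gamma)$-Dirac $k$-graph on $n$ vertices, with $n$ large.
\begin{enumerate}[(i)]
\item $G$ has a perfect matching.
\item Each vertex lies in at least $\gamma\binom{n-1}{k-1}$ edges.
\item $h(G)\le(1-1/k)n\ln n$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) is the definition of $\alpha_d(k)$. For (ii), sum the degrees of the $d$-sets containing $v$ to get $\binom{k-1}{d-1}\deg_G(v)\ge\binom{n-1}{d-1}\cdot\gamma\binom{n-d}{k-d}=\gamma\binom{k-1}{d-1}\binom{n-1}{k-1}$. For (iii), the weights at a vertex form a probability distribution on at most $n^{k-1}$ edges, so their entropy is at most $(k-1)\ln n$. Sum over the vertices and divide by $k$.
\end{proof}

We will often use that at most $n^{k-|S|-1}$ edges contain both a given set $S$ and a given vertex outside $S$. We also need the bounded differences inequality.

\begin{lemma}[\cite{McDiarmid}]\label{lem:mcd}
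Let $X$ be a function of $s$ independent random variables, and suppose that changing any one of them changes $X$ by at most $c$. Then $\Pr[|X-\E X|\ge t]\le2\exp(-2t^2/(sc^2))$ for all $t>0$.
\end{lemma}

\section{The fractional perfect matching of maximum entropy}\label{sec:max}

Throughout this section $G$ is a $(d,\gamma)$-Dirac $k$-graph on $n$ vertices, with $n$ large, and $\xx$ is a fractional perfect matching with $h(\xx)=h(G)$. It exists by Fact~\ref{fact:basic}(i) and compactness.

\subsection{Product form}
The first lemma is standard (compare \cite[Theorem~3.1]{BS}).

\begin{lemma}\label{lem:product}
There is a function $y\colon V\to\R$ such that
\begin{equation}\label{eq:product}
\xx[e]=n^{1-k}\exp(y(e))\qquad\text{for all }e\in E(G).
\end{equation}
Moreover, if $M$ is any matching in $G$ and $U$ is the set of vertices that it leaves uncovered, then
\begin{equation}\label{eq:identity}
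h(G)+\sum_{e\in M}\ln\xx[e]=(1-1/k)|U|\ln n-y(U).
\end{equation}
\end{lemma}

\begin{proof}
Deleting the vertices of one edge leaves a $(d,\gamma/2)$-Dirac $k$-graph, so every edge lies in a perfect matching. The function $-t\ln t$ has derivative $+\infty$ at $0$ and finite derivative elsewhere. Hence, if $\xx[e]=0$, moving $\xx$ slightly towards a perfect matching that contains $e$ would increase the entropy. So all the weights are positive.

By Lagrange multipliers for the linear constraints $\sum_{e\ni v}\xx[e]=1$, there is $\mu\colon V\to\R$ with $-1-\ln\xx[e]=\mu(e)$ for every edge. All edges have size $k$, so adding a suitable constant to $-\mu$ gives \eqref{eq:product}. It follows that
\[
h(G)=\sum_e\xx[e]\bigl((k-1)\ln n-y(e)\bigr)=(1-1/k)n\ln n-y(V).
\]
Adding $\sum_{e\in M}\ln\xx[e]=y(V\setminus U)-(1-1/k)|V\setminus U|\ln n$ gives \eqref{eq:identity}.
\end{proof}

\subsection{The maximiser is evenly distributed}

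\begin{lemma}\label{lem:bounded}
In Lemma~\ref{lem:product} we have $|y(v)|=O(1)$ for all $v\in V$. In particular, $\xx[e]=\Theta(n^{1-k})$ for all $e\in E(G)$.
\end{lemma}

\begin{proof}
Let $\varepsilon>0$ be a constant that is small in terms of $k$ and $\gamma$, and let $t=k\lfloor\varepsilon n\rfloor$. List the vertices in nondecreasing order of $y$. Let $A$ consist of the first $kt$ vertices, $B$ of the last $t$, and $W$ of the rest; note that $k$ divides $|W|$. Put $a=\max_{v\in A}y(v)$ and $b=\max_{v\in V}y(v)$. We will prove two inequalities between $a$ and $b$.

\step{The last vertex.}
At most $|A|n^{k-2}$ edges through the last vertex meet $A$, so by Fact~\ref{fact:basic}(ii) there are $\Omega(n^{k-1})$ that avoid $A$. Each of these has weight at least $n^{1-k}\exp(b+(k-1)a)$, and their total weight is at most $1$. Therefore
\begin{equation}\label{eq:first}
b+(k-1)a\le O(1).
\end{equation}

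\step{The middle vertices.}
Let $K$ be a constant that is large in terms of $k$ and $\varepsilon$. Call a $k$-set $f\subseteq V$ \emph{light} if $y(f)\le K$, whether or not it is an edge. The total weight is at most $n$, so at most $\exp(-K)n^k$ edges of $G$ are not light. By averaging, some $d$-set $S_0\subseteq B$ lies in at most $\binom kd\exp(-K)n^k/\binom td\le\varepsilon n^{k-d}$ of them.

Let $H$ be the $k$-graph on $W$ whose edges are \emph{all} the light $k$-subsets of $W$. Every $d$-set $S\subseteq W$ has $y(S)\le y(S_0)$. So, if $S_0\cup T$ is a light edge of $G$ with $T\subseteq W\setminus S$, then $S\cup T$ is an edge of $H$. This gives
\[
\deg_H(S)\ge\deg_G(S_0)-\varepsilon n^{k-d}-(|A|+|B|+d)n^{k-d-1}\ge(\alpha_d(k)+\gamma/2)\binom{n-d}{k-d}.
\]
Thus $H$ is $(d,\gamma/2)$-Dirac and has a perfect matching. Summing $y$ over its edges shows that $y(W)\le Kn$.

On the other hand, $y(V)\ge0$, by Fact~\ref{fact:basic}(iii) and \eqref{eq:identity} with $M=\emptyset$. So $0\le y(A)+y(B)+y(W)\le kta+tb+Kn$, and therefore
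\begin{equation}\label{eq:second}
b+ka\ge-O(1).
\end{equation}

\step{Combining the inequalities.}
By \eqref{eq:first} and \eqref{eq:second},
\[
b=k\bigl(b+(k-1)a\bigr)-(k-1)(b+ka)\le O(1).
\]
Finally, each vertex $v$ satisfies $1=\sum_{e\ni v}\xx[e]\le\exp(y(v)+(k-1)b)$, so $y(v)\ge-(k-1)b\ge-O(1)$.
\end{proof}

\section{Lower bound in Theorem~\ref{thm:main}}\label{sec:lower}

\subsection{Removing a random batch of edges}
An edge sampled according to $\xx$ is equally likely to contain any vertex. So a small batch of such edges should shrink all degrees, weighted or not, in the same proportion as a uniformly random set of vertices would.

\begin{lemma}\label{lem:batch}
Let $n$ be large, let $G$ be an $n$-vertex $(d,\beta)$-Dirac $k$-graph with $\beta\ge\gamma/2$, and let $\xx$ be its entropy maximiser. Put $s=\lfloor n^{0.4}\rfloor$. Choose edges $e_1,\dots,e_s$ independently with $\Pr[e_i=e]=\xx[e]/N$, and let $G'$ be the subgraph induced on $U=V\setminus(e_1\cup\dots\cup e_s)$. With probability at least $1/2$, all of the following hold.
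\begin{enumerate}[(a)]
\item The edges $e_1,\dots,e_s$ are pairwise disjoint.
\item $G'$ is $(d,\beta-O(n^{-0.75}))$-Dirac.
\item $h(G')\ge h(G)+\sum_{i=1}^s\ln\xx[e_i]-(k-1)s-O(n^{0.25})$.
\end{enumerate}
The implicit constants do not depend on $\beta$.
\end{lemma}

\begin{proof}
Apply Section~\ref{sec:max} with $\gamma/2$ in place of $\gamma$, and put $p=1-s/N$. Each $e_i$ contains a given vertex with probability exactly $1/N$. So two of the samples meet with probability at most $k/N$, and (a) fails with probability at most $s^2k/N=o(1)$.

\step{Degrees.}
By Lemma~\ref{lem:bounded}, $e_i$ contains a given pair of vertices with probability $O(n^{-2})$. Hence a given set of $r<k$ vertices lies in $U$ with probability
\[
\bigl(1-r/N+O(n^{-2})\bigr)^s=1-rs/N+O(s^2/n^2)=p^r+O(n^{-1.2}).
\]
For each vertex $v$ and each $d$-set $S$ in $V$, define
\[
X_v=\sum_{e\ni v:\ e\setminus\{v\}\subseteq U}\xx[e],\qquad Y_S=n^{d-k}\,\bigl|\{e\in E(G):e\supseteq S,\ e\setminus S\subseteq U\}\bigr|.
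\]
Changing one sample adds or removes at most $2k$ vertices of $U$, so it changes each of these variables by $O(1/n)$ (for $X_v$ we use Lemma~\ref{lem:bounded}). By Lemma~\ref{lem:mcd}, each is within $n^{-0.75}$ of its mean with probability $1-\exp(-\Omega(n^{0.1}))$. By a union bound, with probability $1-o(1)$ we have both (a) and
\begin{equation}\label{eq:degrees}
X_v=p^{k-1}+O(n^{-0.75}),\qquad Y_S=p^{k-d}n^{d-k}\deg_G(S)+O(n^{-0.75})
\end{equation}
for all $v$ and $S$. Fix such an outcome. Then $|U|=n-ks=pn$, and $\deg_{G'}(S)=n^{k-d}Y_S$ for $S\subseteq U$. Since $p^{k-d}\binom{n-d}{k-d}\ge\binom{pn-d}{k-d}=\Omega(n^{k-d})$, we obtain (b).

\step{Entropy.}
By (b), $G'$ is $(d,\gamma/4)$-Dirac, so Section~\ref{sec:max} applies to it too. Let $\xx'$ be its entropy maximiser, let $y'$ be the corresponding function on $U$, and put $z=y'-y$. Use \eqref{eq:identity} for $G$ with the matching $\{e_1,\dots,e_s\}$, and for $G'$ with the empty matching. Subtracting, and using $p\ln p\ge p-1$, we get
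\[
h(G')-h(G)-\sum_{i=1}^s\ln\xx[e_i]=(k-1)Np\ln p-z(U)\ge-(k-1)s-z(U).
\]
It remains to show that $z(U)\le O(n^{0.25})$. For each edge $e$ of $G'$, \eqref{eq:product} gives
\[
\xx'[e]=p^{1-k}\xx[e]\exp(z(e))\ge p^{1-k}\xx[e]\bigl(1+z(e)\bigr)=p^{1-k}\xx[e]\sum_{v\in e}\Bigl(\frac1k+z(v)\Bigr).
\]
Sum this over $e\in E(G')$. By \eqref{eq:degrees}, and since $|z(v)|=O(1)$ by Lemma~\ref{lem:bounded},
\[
\frac{|U|}k\ge\sum_{v\in U}p^{1-k}X_v\Bigl(\frac1k+z(v)\Bigr)=\frac{|U|}k+z(U)+O(n^{0.25}).\qedhere
\]
\end{proof}

\subsection{Deducing the lower bound}
We build a little slack into the degree condition, to pay for the loss in Lemma~\ref{lem:batch}(b).

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $n_0$ be a large constant, with $n_0^{-0.1}\le\gamma/2$, and let $C=2n_0\ln(2n_0)$. We prove by induction on $n\ge n_0$ that every $n$-vertex $(d,\gamma-n^{-0.1})$-Dirac $k$-graph $G$ satisfies
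\[
\Phi(G)\ge L(G):=\exp\bigl(h(G)-(1-1/k)n-n^{0.9}-C\bigr).
\]
For $n\le2n_0$ this holds because $\Phi(G)\ge1$ and $h(G)\le C$, by Fact~\ref{fact:basic}.

Now let $n>2n_0$, and apply Lemma~\ref{lem:batch} with $\beta=\gamma-n^{-0.1}$. Call a sequence $(e_1,\dots,e_s)$ \emph{good} if it satisfies (a)--(c). For a good sequence, $G'$ has $m=n-ks\ge n_0$ vertices, and
\[
m^{-0.1}-n^{-0.1}=\Omega(n^{-0.7}),\qquad n^{0.9}-m^{0.9}=\Omega(n^{0.3}).
\]
As $n_0$ is large, these gains exceed the errors in (b) and (c). Thus (b) shows that $G'$ is $(d,\gamma-m^{-0.1})$-Dirac, and the induction hypothesis and (c) give
\[
\Phi(G')\ge L(G')\ge L(G)\exp\bigl(n^{0.9}-m^{0.9}-O(n^{0.25})\bigr)\prod_{i=1}^s\xx[e_i]\ge2L(G)\prod_{i=1}^s\xx[e_i].
\]
A good sequence together with a perfect matching of $G'$ forms a perfect matching of $G$, and each perfect matching of $G$ arises in at most $N^s$ ways. Summing over the good sequences, we conclude that
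\[
\Phi(G)\ge N^{-s}\sum_{\text{good}}\Phi(G')\ge2L(G)\sum_{\text{good}}\prod_{i=1}^s\frac{\xx[e_i]}N=2L(G)\,\Pr[(e_1,\dots,e_s)\text{ is good}]\ge L(G).\qedhere
\]
\end{proof}

\section{Upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

We show that a random greedy algorithm outputs each perfect matching with probability so large that there cannot be too many of them.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Let $\xx$ be the entropy maximiser of $G$. While edges remain, choose one with probability proportional to its weight in $\xx$, and delete its vertices. For a perfect matching $M$, let $q(M)$ be the probability that the set of chosen edges is $M$.

Fix $M$. Given an ordering $e_1,\dots,e_N$ of its edges, let $w_j$ be the total weight of the edges of $G$ inside $e_1\cup\dots\cup e_j$. The algorithm chooses $e_N,e_{N-1},\dots,e_1$, in that order, with probability $\prod_j\xx[e_j]/w_j$. By \eqref{eq:identity} with $U=\emptyset$, we have $\prod_j\xx[e_j]=\exp(-h(G))$. Now take the ordering uniformly at random. The function $1/(w_1\cdots w_N)$ is convex for positive $w_j$, so Jensen's inequality gives
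\begin{equation}\label{eq:jensen}
q(M)=N!\exp(-h(G))\,\E\biggl[\prod_{j=1}^N\frac1{w_j}\biggr]\ge N!\exp(-h(G))\prod_{j=1}^N\frac1{\E w_j}.
\end{equation}

An edge of $G$ that meets exactly $r$ edges of $M$ contributes to $w_j$ with probability $\binom jr/\binom Nr\le(j/N)^r$. The edges with $r=k$ have total weight at most $N$. For each $r<k$ there are $O(N^r)$ such edges, and each has weight $O(N^{1-k})$ by Lemma~\ref{lem:bounded}. Therefore
\[
\E w_j\le N(j/N)^k+\sum_{r=1}^{k-1}O(j^rN^{1-k})=j^kN^{1-k}\bigl(1+O(1/j)\bigr).
\]
Substituting into \eqref{eq:jensen}, and using $\sum_{j\le N}1/j=O(\ln n)$ and Stirling's formula, we find that
\[
q(M)\ge\exp(-h(G))\Bigl(\frac{N^N}{N!}\Bigr)^{k-1}n^{-O(1)}\ge\exp\bigl(-h(G)+(1-1/k)n-O(\ln n)\bigr).
\]
This holds uniformly in $M$, and $\sum_Mq(M)\le1$. Hence $\ln\Phi(G)\le h(G)-(1-1/k)n+O(\ln n)$.
\end{proof}

\end{document}
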